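# Determinantal ideals for last passage percolation and a Slepian inequality for the Airy sheet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the joint law of the Airy sheet changes when one group of observation points is moved away from another. We prove that the covariance of any two increasing functions of the two groups can only decrease. This yields a Slepian inequality: joint distribution functions decrease when the spacings between the points are enlarged, in either variable. Shift invariance, which requires the underlying paths to cross, is a case of equality. It follows that the covariances of the Airy sheet and of the Airy$_1$ process are monotone, and that the sheet satisfies an isoperimetric inequality. The proof writes joint laws of last passage times as Hilbert series of determinantal ideals and compares these series by semicontinuity.

**Contents.** 1. Introduction. 2. Increasing chains and determinantal ideals. 3. Degenerations and the Poisson model. 4. Scaling limit and Frobenius splitting.

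## 1. Introduction

### 1.1. Background and literature

Models of planar growth and last passage percolation in the Kardar–Parisi–Zhang (KPZ) class are expected to share one scaling limit, the directed landscape $\mathcal L(x,s;y,t)$ of [DOV22]. It records the weight of an optimal path from position $x$ at time $s$ to position $y$ at time $t$. Its basic building block is the (stationary) *Airy sheet*
$$
\mathcal A(x,y):=\mathcal L(x,0;y,1)+(x-y)^2,\qquad x,y\in\mathbb R .
$$
The earlier KPZ limit laws at a fixed time are functionals of the sheet. The variable $\mathcal A(0,0)$ has the GUE Tracy–Widom law, and $\mathcal A(0,\cdot)$ is the Airy$_2$ process [PS02]. The KPZ fixed point [MQR21] with initial condition $f$ is realised at time $1$ as
$$
h^f(y):=\sup_{x\in\mathbb R}\big\{f(x)+\mathcal A(x,y)-(x-y)^2\big\}; \tag{1.1}
$$
see [NQR20]. For $f=0$ this is a rescaling of the Airy$_1$ process [Sas05].

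The dependence between different values of the sheet is hard to access. The Fredholm determinants of [MQR21] do not give the joint law at two generic points; see the discussion in [QM17]. Three kinds of information are relevant here.

First, increasing functions of the sheet are positively correlated, by the Harris inequality for the approximating models.

Second, there are estimates at large distance. The Airy$_2$ covariance satisfies
$$
g(u):=\operatorname{Cov}\big(\mathcal A(0,0),\mathcal A(0,u)\big)=u^{-2}+O(u^{-4}),\qquad u\to\infty, \tag{1.2}
$$
by [Wid04, AvM05]. The Airy$_1$ covariance, computed numerically in [BFP08], decays superexponentially [BBF23]. Along diagonal shifts of size $u$, the sheet is strongly mixing with rate $Ce^{-cu^3}$ [HP24].

Third, there is *shift invariance*. Borodin, Gorin and Wheeler [BGW22] asked for the joint law of two last passage times, and found it when the two paths are forced to cross. They showed that one pair of endpoints can then be translated without changing the joint law. This was extended to groups of endpoints in [Gal21, Dau22].

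These results leave open what a shift does to the joint law when the paths need not cross. One expects the dependence to weaken monotonically as the points separate. For Gaussian fields, statements of this type come from Slepian's inequality [Sle62]. A non-Gaussian instance is the fact that the one-dimensional contact process survives better from a more spread out set [Lig85, Ch. VI]. To our knowledge, no such comparison has been proved for the Airy sheet, even at the level of its covariance. We prove one here for arbitrary increasing functions.

### 1.2. Our result and approach

For a tuple $\mathbf z=(z_1,\dots,z_m)$ of points $z_k=(x_k,y_k)$, put $\mathcal A(\mathbf z):=(\mathcal A(z_1),\dots,\mathcal A(z_m))$. We write $\mathbf z+\delta$ for the tuple translated by $\delta\in\mathbb R^2$. A function is *increasing* if it is non-decreasing in each variable.

**Theorem 1.1** (Comparison inequality for the Airy sheet). *Let $\mathbf z=(x_k,y_k)_{k\le m}$ and $\mathbf z'=(x'_l,y'_l)_{l\le m'}$ satisfy $y_k\le y'_l$ for all $k,l$. Let $\delta=(\delta_1,\delta_2)$ with $0\le\delta_1\le\delta_2$. Then*
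$$
\operatorname{Cov}\big(F(\mathcal A(\mathbf z)),\,G(\mathcal A(\mathbf z'+\delta))\big)\le\operatorname{Cov}\big(F(\mathcal A(\mathbf z)),\,G(\mathcal A(\mathbf z'))\big) \tag{1.3}
$$
*for all continuous increasing $F,G$ such that these variables are square integrable. The same holds with the roles of the two coordinates exchanged.*

Nothing is assumed about the starting points $x_k,x'_l$, so the two groups may be interleaved in any way. The range $0\le\delta_1\le\delta_2$ cannot be enlarged (Remark 4.2). When the two groups cross, the theorem applies in both directions and gives shift invariance (Remark 4.1).

Call a real function $\sigma$, defined on a subset of $\mathbb R$, an *expansion* if $\sigma(t)-t$ is non-decreasing.

**Corollary 1.2** (Slepian inequality). *For all points $(x_k,y_k)$, all levels $s_k$ and all expansions $\sigma,\tau$,*
$$
\mathbb P\Big(\bigcap_{k=1}^m\{\mathcal A(\sigma(x_k),\tau(y_k))\le s_k\}\Big)\le\mathbb P\Big(\bigcap_{k=1}^m\{\mathcal A(x_k,y_k)\le s_k\}\Big).
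$$
*The same holds with $\le s_k$ replaced by $\ge s_k$ on both sides. In particular, if $K,K'\subset\mathbb R$ are compact sets of Lebesgue measures $a,b>0$, then*
$$
\mathbb P\Big(\max_{K\times K'}\mathcal A\le s\Big)\le\mathbb P\Big(\max_{[0,a]\times[0,b]}\mathcal A\le s\Big)\qquad\text{for all }s\in\mathbb R. \tag{1.4}
$$

**Corollary 1.3** (Covariance of the sheet). *Let $C(x,y):=\operatorname{Cov}(\mathcal A(0,0),\mathcal A(x,y))$. In each variable, with the other fixed, $C$ is non-decreasing on $(-\infty,0]$ and non-increasing on $[0,\infty)$. Consequently*
$$
0\le C(x,y)\le g\big(\max(|x|,|y|)\big),
$$
*and the upper bound is attained on the axes.*

**Corollary 1.4** (KPZ fixed points). *Let $f,f'\not\equiv-\infty$ be upper semicontinuous and bounded above by $c(1+|x|)$, and put $f'_a:=f'(\cdot-a)$. If $y_k\le y'_l$ for all $k,l$, and $F,G$ are bounded, continuous and increasing, then*
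$$
a\mapsto\operatorname{Cov}\Big(F\big((h^{f}(y_k))_k\big),\,G\big((h^{f'_a}(y'_l+a))_l\big)\Big)
$$
*is non-increasing on $[0,\infty)$. In particular, the covariance of the Airy$_1$ process is non-increasing in the distance, and its joint distribution functions are non-increasing in each spacing.*

These statements concern a single pair of times and displacements that preserve order. We do not treat reorderings of the points, and we do not claim strict inequalities.

Our proof uses no formula for the joint law. We view an array of independent geometric weights as the exponent of a random monomial. An upper bound on the longest increasing chain in a box then says that this monomial lies outside the initial ideal of a determinantal ideal. This is classical, and was derived from the Robinson–Schensted–Knuth correspondence in [Stu90]. For the families of boxes relevant to the Airy sheet, the correspondence respects intersections and unions of events (Proposition 2.3). Joint probabilities are therefore Hilbert series.

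Ideals, unlike events, can be deformed continuously by row and column operations. Two groups of boxes that are further apart correspond to two ideals in more general position, and the Hilbert function is smaller in general position. This handles translations, that is, $\delta_1=\delta_2$.

For $\delta_1<\delta_2$, one group must also be stretched in one direction and compressed in the other. The same deformation bounds this operation by an independent resampling of part of the noise. The Harris inequality then removes the resampling. The outcome is an exact inequality for Poisson last passage percolation (Theorem 3.3), whose scaling limit is Theorem 1.1.

### 1.3. Outline of the article

Section 2 translates last passage events into ideals. Section 3 compares Hilbert series under moves of rows and columns, and deduces the inequality for the Poisson model. In §4 we pass to the limit and prove the corollaries. The proof of Proposition 2.3 is postponed to §4.3.

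## 2. Increasing chains and determinantal ideals

This section sets up the algebraic description of last passage times. In §2.1 we attach an event to each homogeneous ideal. We identify this event for one box in §2.2, and for several boxes in §2.3.

### 2.1. Initial ideals and geometric weights

Let $\Bbbk$ be an algebraically closed field of characteristic $2$. The characteristic matters only in §4.3. Fix a finite interval $\Lambda\subset\mathbb Z$, large enough to contain all the indices that occur, and let
$$
\mathsf R:=\Bbbk[X_{ij}:i,j\in\Lambda].
$$
We call $i$ the *row* and $j$ the *column* of the site $(i,j)$.

Order the monomials lexicographically, where $X_{ij}>X_{i'j'}$ if $i>i'$, or if $i=i'$ and $j>j'$. Write $\operatorname{in}(p)$ for the leading monomial of a polynomial $p$. For an ideal $I$, write $\operatorname{in}(I)$ for the ideal generated by the leading monomials of its elements. The minor with rows $i_1<\dots<i_r$ and columns $j_1<\dots<j_r$ has leading monomial $X_{i_1j_1}\cdots X_{i_rj_r}$.

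Let $0<q<1$, and let $(W_{ij})_{i,j\in\mathbb Z}$ be independent with $\mathbb P(W_{ij}=w)=(1-q)q^w$ for $w\ge0$. Put $X^W:=\prod_{i,j\in\Lambda}X_{ij}^{W_{ij}}$. For a homogeneous ideal $I$, define
$$
\mathcal E(I):=\{X^W\notin\operatorname{in}(I)\},\qquad Z(I):=\mathbb P(\mathcal E(I)).
$$
The monomials outside $\operatorname{in}(I)$ form a basis of $\mathsf R/I$. Hence, with a subscript $d$ denoting the component of degree $d$,
$$
Z(I)=(1-q)^{|\Lambda|^2}\sum_{d\ge0}q^d\dim(\mathsf R/I)_d . \tag{2.1}
$$
Since $\operatorname{in}(I+J)\supset\operatorname{in}(I)+\operatorname{in}(J)$, we always have
$$
Z(I+J)\le\mathbb P\big(\mathcal E(I)\cap\mathcal E(J)\big). \tag{2.2}
$$

### 2.2. Determinantal ideals

A *block* is a set $Q=U\times V$ with $U,V\subset\Lambda$ non-empty. It is a *box* if $U$ and $V$ are intervals. Call a site *occupied* if $W_{ij}\ge1$, which has probability $q$. Let $\ell(Q)$ be the maximal length of a sequence of occupied sites of $Q$ that increases strictly in both coordinates.

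For $r\ge0$, let $P(Q,r)$ be the ideal generated by the minors of size $r+1$ of $(X_{ij})_{(i,j)\in Q}$. It is zero if $r\ge\min(|U|,|V|)$. We use two classical facts, valid over every field; see also the survey [BC03].

**Theorem 2.1.** *Let $0\le r<\min(|U|,|V|)$.*

(i) [HE71] *The ideal $P(Q,r)$ is prime, of height $(|U|-r)(|V|-r)$.*

(ii) [Stu90] *The ideal $\operatorname{in}(P(Q,r))$ is generated by the leading monomials of the minors of size $r+1$.*

The monomial $X^W$ is divisible by one of these leading monomials exactly when $\ell(Q)\ge r+1$. Therefore, for all $r\ge0$,
$$
\mathcal E(P(Q,r))=\{\ell(Q)\le r\}. \tag{2.3}
$$

### 2.3. Spacelike families

For several boxes, the inequality (2.2) can be strict.

**Example 2.2.** Let $I=P(\{1,2\}^2,1)$ and $J=P(\{2,3\}^2,1)$. These ideals are generated by two coprime quadrics, so $Z(I+J)=(1-q^2)^2$. On the other hand, $\mathbb P(\mathcal E(I)\cap\mathcal E(J))=1-2q^2+q^3$.

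In this example one box is displaced from the other in the direction of the chains. We exclude this as follows. A family of boxes, or of closed axis-parallel rectangles in $\mathbb R^2$, is *spacelike* if no lower left corner is strictly smaller in both coordinates than another lower left corner, and the same holds for the upper right corners.

**Proposition 2.3.** *Let $Q_1,\dots,Q_m$ be a spacelike family of boxes. Let $I$ and $J$ be obtained from the ideals $P(Q_k,r)$, with $k\le m$ and $r\ge0$, by finitely many sums and intersections. Then*
$$
\operatorname{in}(I+J)=\operatorname{in}(I)+\operatorname{in}(J),\qquad\operatorname{in}(I\cap J)=\operatorname{in}(I)\cap\operatorname{in}(J).
$$
*Equivalently, $\mathcal E(I+J)=\mathcal E(I)\cap\mathcal E(J)$ and $\mathcal E(I\cap J)=\mathcal E(I)\cup\mathcal E(J)$.*

Results of this kind are known for ladder determinantal ideals and for minors of adjacent rows or columns [Gor07, Sec21, DMNSV23]. We prove the form we need in §4.3, by Knutson's method [Knu09].

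A set $\mathcal D\subset\mathbb Z_{\ge0}^m$ is a *lower set* if it is closed under decreasing any coordinate. For blocks $\mathbf Q=(Q_1,\dots,Q_m)$ and a non-empty lower set $\mathcal D$, put $\ell(\mathbf Q):=(\ell(Q_k))_{k\le m}$ and
$$
\mathsf I(\mathbf Q,\mathcal D):=\bigcap_{\mathbf r\in\mathcal D}\ \sum_{k=1}^mP(Q_k,r_k).
$$
Only finitely many distinct ideals occur in this intersection. Sums and intersections commute with adjoining variables and preserve multigradings. Hence $\mathsf I(\mathbf Q,\mathcal D)$ is generated by polynomials that involve only the sites of $\bigcup_kQ_k$ and are homogeneous in each row and each column.

**Corollary 2.4.** *Let $\mathbf Q,\mathbf Q'$ be tuples of blocks, each obtained from some spacelike family of boxes by strictly increasing relabellings of its rows and of its columns. Then*
$$
Z\big(\mathsf I(\mathbf Q,\mathcal D)+\mathsf I(\mathbf Q',\mathcal D')\big)\le\mathbb P\big(\ell(\mathbf Q)\in\mathcal D,\ \ell(\mathbf Q')\in\mathcal D'\big).
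$$
*Equality holds if $\mathbf Q$ and $\mathbf Q'$ together form a spacelike family of boxes.*

*Proof.* For a spacelike family of boxes, Proposition 2.3 and (2.3) give
$$
\mathcal E(\mathsf I(\mathbf Q,\mathcal D))=\bigcup_{\mathbf r\in\mathcal D}\bigcap_k\{\ell(Q_k)\le r_k\}=\{\ell(\mathbf Q)\in\mathcal D\}.
$$
This identity holds for every value of $W$. An increasing relabelling preserves the order of the variables involved, so it commutes with taking initial ideals. It also preserves increasing chains. The identity therefore holds for the relabelled blocks as well. The inequality now follows from (2.2), and the case of equality from Proposition 2.3. ∎

## 3. Degenerations and the Poisson model

By (2.1), $Z$ depends only on the Hilbert function, so it is invariant under linear changes of variables. In §3.1 we use this to move rows and columns. In §3.2 we apply these moves to a discretisation of the Poisson model.

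### 3.1. Moving rows and columns

Fix distinct rows $i,j$. The group $\mathrm{GL}_2(\Bbbk)$ acts on $\mathsf R$ by linear substitutions of these two rows. Let $\mathsf s$ be their transposition, and let $\mathsf B$ be the triangular subgroup of substitutions
$$
X_{i\bullet}\mapsto aX_{i\bullet}+bX_{j\bullet},\qquad X_{j\bullet}\mapsto cX_{j\bullet},\qquad a,c\ne0 .
$$
An ideal is *$(i,j)$-stable* if it is invariant under $\mathsf B$. Stability passes to sums and intersections. By multilinearity of minors,
$$
P(U\times V,r)\text{ is }(i,j)\text{-stable if } i\notin U\text{ or }j\in U. \tag{3.1}
$$

The next proposition is a one-step degeneration of a type familiar from Schubert calculus; compare [Vak06].

**Proposition 3.1.** *If $I$ and $J$ are homogeneous and $(i,j)$-stable, then $Z(\mathsf sI+J)\le Z(I+J)$.*

*Proof.* Fix $d$. For $\gamma\in\mathrm{GL}_2(\Bbbk)$, the number $\dim(\gamma I+J)_d$ is the rank of a matrix with entries polynomial in $\gamma$. Hence the set of $\gamma$ with
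$$
\dim(\gamma I+J)_d\ge\dim(I+J)_d
$$
is Zariski open. It contains the identity, so it is non-empty. As $\mathrm{GL}_2(\Bbbk)$ is irreducible, this set meets the non-empty open set $\mathsf B\mathsf s\mathsf B=\mathrm{GL}_2(\Bbbk)\setminus\mathsf B$.

Take $\gamma=\mathsf b\,\mathsf s\,\mathsf b'$ in the intersection. Stability gives $\gamma I+J=\mathsf b(\mathsf sI+J)$. Thus $\dim(\mathsf sI+J)_d\ge\dim(I+J)_d$ for every $d$, and (2.1) gives the claim. ∎

**Proposition 3.2.** *Let $U\subset\Lambda$, and let $\pi:U\to\Lambda$ be strictly increasing with $\pi(i)\ge i$. Let $I$ be generated by polynomials that involve only the rows in $U$ and are homogeneous in each row. Let $\pi I$ be the ideal generated by their images under $X_{ij}\mapsto X_{\pi(i)j}$. Suppose that $J$ is homogeneous, and is $(i,\pi(i))$-stable whenever $\pi(i)>i$. Then*
$$
Z(I+J)\le Z(\pi I+J).
$$
*The same statement holds for columns.*

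*Proof.* Rename the rows of $I$ one at a time, in decreasing order of $i\in U$. Consider the step at which row $i$ becomes row $j=\pi(i)>i$. Let $I^-$ and $I^+$ be the ideals before and after this step.

The generators of $I^-$ involve only the rows $i'\in U$ with $i'\le i$ and the rows $\pi(i')$ with $i'>i$. Row $j$ is not among them, so $I^+=\mathsf sI^-$. The generators of $I^+$ do not involve row $i$ and are homogeneous in row $j$. Hence $I^+$ is $(i,j)$-stable, and Proposition 3.1 gives
$$
Z(I^-+J)=Z(\mathsf sI^++J)\le Z(I^++J).
$$
Combining all the steps proves the claim. The argument uses only Hilbert functions, so it applies equally to columns. ∎

### 3.2. The Poisson model

Let $\Pi$ be a Poisson process of unit intensity in $\mathbb R^2$. For a rectangle $Q$, let $L(Q)=L_\Pi(Q)$ be the maximal length of a sequence of points of $\Pi\cap Q$ that increases in both coordinates. For $\lambda\ge1$ and $\alpha,\beta\in\mathbb R$, consider the map
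$$
T(u,v):=\big(\varphi(u),\psi^{-1}(v)\big),\qquad\varphi(u):=\lambda u+\alpha,\qquad\psi(v):=\lambda v+\beta . \tag{3.2}
$$
It preserves area and the coordinatewise order. Hence $L(T\mathbf Q)$ and $L(\mathbf Q)$ have the same law for every tuple $\mathbf Q$ of rectangles.

**Theorem 3.3.** *Let $Q_k=[a_k,b_k]\times[c_k,d_k]$, $k\le m$, and $Q'_l=[a'_l,b'_l]\times[c'_l,d'_l]$, $l\le m'$, be rectangles of positive area. Assume that:*

(i) *$b_k\le b'_l$ and $d_k\ge d'_l$ for all $k,l$;*

(ii) *$\varphi(u)\ge u$ and $\psi^{-1}(v)\le v$ for every point $(u,v)$ of these rectangles;*

(iii) *the family $Q_1,\dots,Q_m,TQ'_1,\dots,TQ'_{m'}$ is spacelike.*

*Then, for all bounded increasing $F$ and $G$,*
$$
\operatorname{Cov}\big(F(L(\mathbf Q)),G(L(T\mathbf Q'))\big)\le\operatorname{Cov}\big(F(L(\mathbf Q)),G(L(\mathbf Q'))\big).
$$

*Proof.* The functions $\sup F-F$ and $\sup G-G$ are integrals of indicators of lower sets. The marginal laws on the two sides agree. It therefore suffices to prove that
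$$
\mathbb P\big(L(\mathbf Q)\in\mathcal D,\ L(T\mathbf Q')\in\mathcal D'\big)\le\mathbb P\big(L(\mathbf Q)\in\mathcal D,\ L(\mathbf Q')\in\mathcal D'\big) \tag{3.3}
$$
for all non-empty lower sets $\mathcal D,\mathcal D'$.

**Step 1: a lattice inequality.** For large $N$, take $q=N^{-2}$ and define
$$
B_k:=(NQ_k)\cap\mathbb Z^2,\qquad B'_l:=(N\,TQ'_l)\cap\mathbb Z^2,\qquad I:=\mathsf I(\mathbf B,\mathcal D),\qquad J:=\mathsf I(\mathbf B',\mathcal D').
$$
Rounding is monotone, so by (iii) the boxes $B_k,B'_l$ together form a spacelike family. For $i,j\in\mathbb Z$ put
$$
\pi(i):=\lfloor N\varphi(i/N)\rfloor,\qquad\rho(j):=\lfloor N\psi(j/N)\rfloor .
$$
Both maps are strictly increasing, because $\lambda\ge1$. We let $\pi$ act on rows and $\rho$ on columns.

Let $i$ be a row of some $B_k$. By (ii) and (i),
$$
i\le\pi(i)\le N\varphi(b_k)\le N\varphi(b'_l)\qquad\text{for every }l.
$$
So whenever $i$ is a row of $B'_l$, so is $\pi(i)$. By (3.1), $J$ is $(i,\pi(i))$-stable if $\pi(i)>i$.

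Next let $j$ be a column of some $B'_l$. Then $j/N=\psi^{-1}(v)$ for some $v\in[c'_l,d'_l]$. By (ii) and (i),
$$
j\le\rho(j)\le Nd'_l\le Nd_k\qquad\text{for every }k.
$$
So whenever $j$ is a column of $B_k$, so is $\rho(j)$. Hence $\pi I=\mathsf I(\pi\mathbf B,\mathcal D)$ is stable for the pair of columns $(j,\rho(j))$ if $\rho(j)>j$.

Apply Proposition 3.2, first to the rows of $I$ and then to the columns of $J$:
$$
Z(I+J)\le Z(\pi I+J)\le Z(\pi I+\rho J).
$$
We use the equality in Corollary 2.4 on the left and its inequality on the right. This gives
$$
\mathbb P\big(\ell(\mathbf B)\in\mathcal D,\ \ell(\mathbf B')\in\mathcal D'\big)\le\mathbb P\big(\ell(\pi\mathbf B)\in\mathcal D,\ \ell(\rho\mathbf B')\in\mathcal D'\big). \tag{3.4}
$$

**Step 2: the limit $N\to\infty$.** Almost surely, a Poisson process has no point on the boundary of a given rectangle and no two points with a common coordinate. At such a configuration, longest chain lengths are unchanged by small perturbations of the points and of the rectangles. The occupied sites, divided by $N$, converge in law to $\Pi$. Hence the left side of (3.4) converges to the left side of (3.3).

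For the right side, send each occupied site $(i,j)$ to the point $(\varphi^{-1}(i/N),\,j/N)$. Let $\Pi_0^N,\Pi_1^N,\Pi_2^N$ be the images of the occupied sites in
$$
\pi\mathbb Z\times\rho\mathbb Z,\qquad\pi\mathbb Z\times(\mathbb Z\setminus\rho\mathbb Z),\qquad(\mathbb Z\setminus\pi\mathbb Z)\times\rho\mathbb Z,
$$
respectively. The image of $\mathbb Z^2$ has $\lambda N^2$ points per unit area. An interval of length $t$ contains $t/\lambda+O(1)$ points of $\pi\mathbb Z$, and likewise of $\rho\mathbb Z$. The three processes therefore converge to independent Poisson processes $\Pi_0,\Pi_1,\Pi_2$, with intensities $\lambda^{-1}$, $1-\lambda^{-1}$ and $1-\lambda^{-1}$.

Up to a displacement of the boundary by $O(1/N)$, the block $\pi B_k$ consists of the sites of $\pi\mathbb Z\times\mathbb Z$ that are sent into $Q_k$. In the same sense, $\rho B'_l$ consists of the sites of $\mathbb Z\times\rho\mathbb Z$ that are sent into $Q'_l$. So the right side of (3.4) converges to
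$$
\mathbb P\big(L_{\Pi_0\cup\Pi_1}(\mathbf Q)\in\mathcal D,\ L_{\Pi_0\cup\Pi_2}(\mathbf Q')\in\mathcal D'\big). \tag{3.5}
$$

**Step 3: removing the resampling.** Given $\Pi_0$, the two events in (3.5) are independent, and $\Pi_2$ has the same law as $\Pi_1$. Thus (3.5) equals
$$
\mathbb E\Big[\mathbb P\big(L_{\Pi_0\cup\Pi_1}(\mathbf Q)\in\mathcal D\,\big|\,\Pi_0\big)\ \mathbb P\big(L_{\Pi_0\cup\Pi_1}(\mathbf Q')\in\mathcal D'\,\big|\,\Pi_0\big)\Big].
$$
Both events here are decreasing in $\Pi_1$. By the Harris inequality for Poisson processes [LP17, Theorem 20.4], the product is at most the conditional probability of their intersection. Since $\Pi_0\cup\Pi_1$ is a Poisson process of unit intensity, (3.3) follows. ∎

## 4. Scaling limit and Frobenius splitting

We deduce Theorem 1.1 in §4.1 and its corollaries in §4.2. In §4.3 we prove Proposition 2.3, which completes the argument.

### 4.1. Passage to the Airy sheet

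Put $p_n(x,t):=(tn+xn^{2/3},\,tn-xn^{2/3})$. Write $[p,p']$ for the rectangle with lower left corner $p$ and upper right corner $p'$. Dauvergne and Virág [DV21] proved that
$$
n^{-1/3}\Big(L\big([p_n(x,s),p_n(y,t)]\big)-2(t-s)n\Big)\longrightarrow\mathcal L(x,s;y,t)
$$
in law, uniformly on compact subsets of $\{s<t\}$. The limit is continuous.

For rectangles $Q^n=[p_n(x_n,s_n),p_n(y_n,t_n)]$, write $Q^n\rightsquigarrow(x,y)$ if $(x_n,s_n,y_n,t_n)\to(x,0,y,1)$. The area $|Q^n|$ then satisfies
$$
2\sqrt{|Q^n|}=2(t_n-s_n)n-(x-y)^2n^{1/3}+o(n^{1/3}).
$$
Consequently
$$
n^{-1/3}\Big(L(Q^n)-2\sqrt{|Q^n|}\Big)\longrightarrow\mathcal A(x,y) \tag{4.1}
$$
in law, jointly for any finite number of such sequences.

The law of $\mathcal A$ is invariant under translations of $\mathbb R^2$ and under $(x,y)\mapsto(-y,-x)$ [DOV22, §§9–10]. Reflecting $\Pi$ in the diagonal shows that it is also invariant under $(x,y)\mapsto(-x,-y)$. It is therefore invariant under exchanging $x$ and $y$.

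*Proof of Theorem 1.1.* By truncation, we may assume that $F$ and $G$ are bounded. By continuity of $\mathcal A$, we may also assume that $\delta_1>0$ and that $y_k<y'_l$ for all $k,l$. Let $T$ be the map (3.2) with
$$
\lambda=1+(\delta_2-\delta_1)n^{-1/3},\qquad\alpha=\beta=\delta_1n^{2/3},
$$
and define
$$
Q_k:=[p_n(x_k,0),p_n(y_k,1)],\qquad Q'_l:=T^{-1}\big[p_n(x'_l+\delta_1,0),\,p_n(y'_l+\delta_2,1)\big].
$$
We have $T^{-1}(u,v)=((u-\alpha)/\lambda,\ \lambda v+\alpha)$. For fixed $x$ and $t\in\{0,1\}$, this gives
$$
T^{-1}p_n(x,t)=p_n\big(x-\delta_1-t(\delta_2-\delta_1),\,t\big)+O(n^{1/3}). \tag{4.2}
$$
Hence $Q_k\rightsquigarrow z_k$, $Q'_l\rightsquigarrow z'_l$ and $TQ'_l\rightsquigarrow z'_l+\delta$.

We check the hypotheses of Theorem 3.3 for large $n$.

(i) By (4.2), both $b'_l-b_k$ and $d_k-d'_l$ equal $(y'_l-y_k)n^{2/3}+O(n^{1/3})$, which is positive.

(ii) All coordinates of points in the rectangles are at least $-cn^{2/3}$, for a constant $c$. For such $u$ we have $\varphi(u)-u\ge\delta_1n^{2/3}-O(n^{1/3})>0$. Since $\psi=\varphi$, this also gives $\psi^{-1}(v)\le v$.

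(iii) The lower left corners of the $Q_k$ and $TQ'_l$ lie on the line $u+v=0$. Their upper right corners lie on the line $u+v=2n$.

Since $|TQ'_l|=|Q'_l|$, the normalisation in (4.1) is the same for these two rectangles. Apply Theorem 3.3 to $F$ and $G$ composed with these normalisations, and let $n\to\infty$. This proves (1.3). The last assertion follows from the symmetry in $x$ and $y$. ∎

### 4.2. Consequences

Covariances do not change when both $F$ and $G$ change sign. So (1.3) also holds for two decreasing functions. By bounded pointwise limits, it holds for indicators of two closed lower orthants, and for indicators of two closed upper orthants. The marginal laws on the two sides agree by stationarity, so in these cases (1.3) compares joint probabilities.

*Proof of Corollary 1.2.* Let $t_1<\dots<t_p$ be the distinct values of the $y_k$. On these values,
$$
\tau(y)=y+e_1+\sum_{a=2}^pe_a\mathbf 1_{y\ge t_a},\qquad\text{with }e_2,\dots,e_p\ge0 .
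$$
The translation by $e_1$ does not change the law. For $a=2,\dots,p$ in turn, apply Theorem 1.1 with $\delta=(0,e_a)$, moving the points whose original second coordinate is at least $t_a$. The order of the second coordinates is preserved throughout, so each application is allowed. Then treat $\sigma$ in the same way, with the coordinates exchanged.

For (1.4), define $\sigma(t):=\min\{x:|K\cap(-\infty,x]|\ge t\}$ for $0<t\le a$. This is an expansion with values in $K$. Define $\tau$ from $K'$ in the same way. For every finite set $S\subset(0,a]\times(0,b]$, the first part gives
$$
\mathbb P\Big(\max_{K\times K'}\mathcal A\le s\Big)\le\mathbb P\Big(\max_S\mathcal A\le s\Big).
$$
Let $S$ increase to a dense set and use the continuity of $\mathcal A$. ∎

*Proof of Corollary 1.3.* Apply Theorem 1.1 to the points $(0,0)$ and $(x,y)$, where $y\ge0$, with $\delta=(0,\delta_2)$. This shows that $C(x,\cdot)$ is non-increasing on $[0,\infty)$. The other cases follow from $C(x,y)=C(-x,-y)=C(y,x)$. In particular, $C(x,y)$ is at most both $C(x,0)=g(|x|)$ and $C(0,y)=g(|y|)$. Non-negativity follows from the Harris inequality, (4.1) and truncation. ∎

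*Proof of Corollary 1.4.* By (1.1),
$$
h^{f'_a}(y+a)=\sup_x\big\{f'(x)-(x-y)^2+\mathcal A(x+a,y+a)\big\}.
$$
Choose a sequence $(\xi_i)$ such that the points $(\xi_i,f'(\xi_i))$ are dense in the finite part of the graph of $f'$. By continuity of $\mathcal A$, the supremum is the increasing limit, as $p\to\infty$, of the maxima over $\xi_1,\dots,\xi_p$. Approximate $h^f$ in the same way.

These maxima are continuous increasing functions of finitely many values of $\mathcal A$. For $0\le a\le a'$, apply Theorem 1.1 with $\delta=(a'-a,a'-a)$, and let $p\to\infty$. For the Airy$_1$ process, take $f=f'=0$ and pass to the limit in $F$ and $G$ as above. ∎

**Remark 4.1** (Shift invariance). Let $\delta=(a,a)$ with $a\ge0$, and suppose that $y_k\le y'_l$ and $x'_l+a\le x_k$ for all $k,l$. Then Theorem 1.1 also applies with the coordinates exchanged, keeping $\mathbf z'+\delta$ fixed and moving $\mathbf z$ by $\delta$. By stationarity, this gives the reverse of (1.3). Hence $(\mathcal A(\mathbf z),\mathcal A(\mathbf z'+\delta))$ and $(\mathcal A(\mathbf z),\mathcal A(\mathbf z'))$ have the same distribution function. This recovers the shift invariance of [BGW22, Gal21, Dau22] for two crossing groups.

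**Remark 4.2** (The range of $\delta$ is optimal). Suppose that $\delta\ne0$ and that $C(z+\delta)\le C(z)$ for every $z=(x,y)$ with $y\ge0$. We iterate this inequality $p$ times, with $p$ large.

- If $\delta_2\le0$, start from $-p\delta$. This gives $C(0)\le C(-p\delta)\to0$, which is false. So $\delta_2>0$.
- If $\delta_1>\delta_2$, start from $(-p\delta_1,0)$. This gives $g(p\delta_2)\le g(p\delta_1)$, which contradicts (1.2).
- If $\delta_1<0$, start from $(p|\delta_1|,p\delta_2)$. With Corollary 1.3, this gives $g(2p\delta_2)\le C(pc,pc)$, where $c=\min(|\delta_1|,\delta_2)$. The right side decays faster than any power of $p$, by the mixing estimate of [HP24] and the finiteness of the Tracy–Widom moments. This again contradicts (1.2).

Thus $0\le\delta_1\le\delta_2$ is necessary already for two points.

### 4.3. Proof of Proposition 2.3

We follow the Frobenius splitting method of [Knu09]. Products of diagonal minors are used for the same purpose in [Sec21, DMNSV23]. In characteristic $2$ the argument can be given in full in a few steps.

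Let $S:=\bigcup_kQ_k$. A *diagonal* is a non-empty set of the form $D=\{(i,j)\in S:i-j=c\}$. Let $\Delta_D$ be the minor of $(X_{ij})$ whose rows and columns are those of the sites of $D$. Its leading monomial is $\prod_{(i,j)\in D}X_{ij}$. Hence
$$
\Delta:=\prod_D\Delta_D
$$
has the squarefree leading monomial $\prod_{(i,j)\in S}X_{ij}$.

For an ideal $I$, let $I^{[2]}$ be the ideal generated by the squares of the elements of $I$. Call $I$ *compatible* if $\Delta I\subset I^{[2]}$.

Since $\Bbbk$ is perfect of characteristic $2$, every $p\in\mathsf R$ can be written uniquely as $p=\sum_\mu p_\mu^2\,\mu$, where $\mu$ runs over the squarefree monomials. Moreover,
$$
p\in I^{[2]}\iff p_\mu\in I\text{ for all }\mu. \tag{4.3}
$$
Indeed, the map $p\mapsto p_\mu$ is additive and $(w^2p)_\mu=w\,p_\mu$, which gives the forward implication. The converse is clear.

**Step 1: sums and intersections of compatible ideals are compatible.** For sums this follows from the definition. For intersections it follows from $I^{[2]}\cap J^{[2]}=(I\cap J)^{[2]}$, which is a consequence of (4.3).

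**Step 2: each ideal $P=P(Q_k,r)$ is compatible.** Write $Q_k=U\times V$. We may assume $r<\min(|U|,|V|)$, since otherwise $P=0$. By Theorem 2.1(i), the localisation $\mathsf R_P$ is a regular local ring whose maximal ideal $\mathfrak m$ is generated by
$$
h:=(|U|-r)(|V|-r)
$$
elements. We claim that $\Delta\in\mathfrak m^h$.

Let $D$ be a diagonal with $c_D:=|D\cap Q_k|>r$. Suppose that some site of $D$ had its row outside $U$ and its column outside $V$. Since $D$ meets $Q_k$, this site would be strictly smaller in both coordinates than the lower left corner of $Q_k$, or strictly larger in both than its upper right corner. The corresponding corner of a box $Q_{k'}$ containing the site would have the same property. This is impossible in a spacelike family.

So every site of $D$ has its row in $U$ or its column in $V$. Let $n_1$ and $n_2$ be the numbers of sites with the first and the second property, respectively. Then $n_1+n_2=|D|+c_D$.

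The matrix defining $\Delta_D$ has an $n_1\times n_2$ submatrix contained in $Q_k$. Modulo $\mathfrak m$, this submatrix has rank at most $r$. Hence, modulo $\mathfrak m$, the whole matrix has rank at most
$$
r+(|D|-n_1)+(|D|-n_2)=|D|-(c_D-r).
$$
After invertible row operations over $\mathsf R_P$, it therefore has $c_D-r$ rows with all entries in $\mathfrak m$. Thus $\Delta_D\in\mathfrak m^{c_D-r}$.

The sum $\sum_D(c_D-r)_+$ counts the sites of $Q_k$ that have at least $r$ predecessors in $Q_k$ along their diagonal. There are exactly $h$ such sites. This proves the claim.

It follows that $\Delta P\subset\mathfrak m^{h+1}$. A product of $h+1$ factors chosen among the $h$ generators of $\mathfrak m$ contains a square, so $\mathfrak m^{h+1}\subset P^{[2]}\mathsf R_P$. For each $p\in P$ there is therefore $w\notin P$ with $w^2\Delta p\in P^{[2]}$. By (4.3), $w(\Delta p)_\mu\in P$ for all $\mu$. As $P$ is prime, $(\Delta p)_\mu\in P$ for all $\mu$. By (4.3) again, $\Delta p\in P^{[2]}$.

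**Step 3: if $I$ is compatible, then $\operatorname{in}(I)$ is radical.** Let $p\in I$ be such that $\operatorname{in}(p)$ is a minimal monomial generator of $\operatorname{in}(I)$. The non-zero terms of
$$
\Delta p=\sum_\mu(\Delta p)_\mu^2\,\mu
$$
have distinct leading monomials, because their exponents have distinct parities. By (4.3), all the $(\Delta p)_\mu$ lie in $I$. Hence
$$
\operatorname{in}(\Delta)\operatorname{in}(p)=\nu^2\mu
$$
for some squarefree monomial $\mu$ and some monomial $\nu\in\operatorname{in}(I)$.

Since $\operatorname{in}(\Delta)$ is squarefree, a variable with exponent $e$ in $\operatorname{in}(p)$ has exponent at most $\lceil e/2\rceil$ in $\nu$. So $\nu$ divides $\operatorname{in}(p)$, and it divides it properly if some $e\ge2$. By minimality, $\operatorname{in}(p)$ is squarefree. An ideal generated by squarefree monomials is radical.

**Step 4: conclusion.** Let $I,J$ be as in the proposition. By Steps 1 and 2, the ideal $I\cap J$ is compatible. If a monomial $\nu$ lies in $\operatorname{in}(I)\cap\operatorname{in}(J)$, then
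$$
\nu^2\in\operatorname{in}(IJ)\subset\operatorname{in}(I\cap J),
$$
and Step 3 gives $\nu\in\operatorname{in}(I\cap J)$. The opposite inclusion is clear, so $\operatorname{in}(I\cap J)=\operatorname{in}(I)\cap\operatorname{in}(J)$.

A homogeneous ideal and its initial ideal have the same dimension in each degree. Therefore
$$
\dim\operatorname{in}(I+J)_d=\dim I_d+\dim J_d-\dim(I\cap J)_d=\dim\big(\operatorname{in}(I)+\operatorname{in}(J)\big)_d .
$$
Since $\operatorname{in}(I)+\operatorname{in}(J)\subset\operatorname{in}(I+J)$, the two ideals are equal. ∎
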